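# The laws of Hamming distance revision and update cannot be axiomatized

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and motivation

The underlying logic is always classical and propositional.

### 1.1 Program

An agent who believes $A$ and learns $B$ should move to the $B$-models closest to the $A$-models. The usual concrete measure of closeness is the Hamming distance: the *set* of variables on which two models differ, or the number obtained by *counting* them. Closeness may be judged from all $A$-models *collectively*, or from each one *individually*. This gives the classical operators of theory change:

1. Dalal's revision [Dal88]: collective, counting.
2. Satoh's revision [Sat88]: collective, set.
3. Forbus's update [For89]: individual, counting.
4. Winslett's update, the possible models approach [Win88]: individual, set.
5. Borgida's revision [Bor85]: conjunction when this is consistent, Winslett's operator otherwise.

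Since [AGM85], operators have been described by postulates, i.e. by schematic laws which hold whatever formulas we substitute. The program of Gabbay and Schlechta [GS08] is to match each semantics of minimal change with a complete list of its laws.

We show that this is impossible for all five operators. **For each of them, the set of valid postulates is $\Pi^0_1$-complete, and so not recursively enumerable.** No sound and effective axiom system, finite or infinite, yields all their laws.

### 1.2 A summarizing table for the results

An *identity* is a single entailment without premises. A postulate is *flat* if the operator occurs only in conditionals of the form "$\alpha$, changed by $\beta$, entails $\zeta$". Exact definitions are in Section 2.2. The entry "$\Pi^0_1$" means that the valid postulates of that form are a $\Pi^0_1$-complete set.

| Operator | Horn rules, no iteration | Horn rules, one letter | Identities, one letter | Flat postulates |
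|---|---|---|---|---|
| Dalal | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ | decidable |
| Satoh | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ | decidable |
| Forbus | $\Pi^0_1$ | $\Pi^0_1$ | left open | $\Pi^0_1$ |
| Winslett | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ |
| Borgida | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ |
| Shown in | Section 3 | Section 6 | Section 6 | Sections 4, 5 |

The negative result extends to the class of weighted Hamming distances, to theories in infinite languages, and to counterfactual conditionals.

### 1.3 Central idea

All five operators agree when $A$ is changed by its negation. The result is the boundary $\partial A$, the set of models outside $A$ which differ from some $A$-model in one variable. So postulates can speak about the edges of the cube of models.

**Example 1.1.** Let $X_0,\dots,X_4$ be a partition, with indices modulo 5, and suppose
$$\partial X_i\subseteq X_{i-1}\cup X_{i+1},\qquad X_i\subseteq\partial X_{i+1}.$$
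The five vertices of a pentagon satisfy this, so it is compatible with all laws of abstract distance semantics. In a finite cube it is impossible. The second condition produces a closed path which winds around the pentagon. But a closed path in a cube can be contracted across squares, and by the first condition this preserves the winding number.

We replace the pentagon by a finite graph in which contractibility of closed walks is undecidable.

### 1.4 A comment on former work

Lehmann, Magidor and Schlechta [LMS01] characterized revision by symmetric pseudo-distances through an infinite, decidable list of postulates. Schlechta showed that no finite list suffices, see [Sch04] and [GS08]. Ben-Naim [Ben06] extended this, in particular to distances which respect the Hamming order. Turán and Yaggie [TY14] have a negative result for partial orders. These theorems exclude finite lists, for classes of abstract structures.

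Concrete operators have been described by axioms which refer to the literals of the language, see [HR99] and [PW18]. Such axioms are not closed under substitution, so they are not postulates in our sense.

Aguilera-Ventura et al. [AHLL23] proved that Lewis's logics VC and VCU are complete for Hamming distance, when the set of worlds may be chosen. Here all valuations are present, as in the definitions of the five operators. Kudinov, Shapirovsky and Shehtman [KSS12] studied modal logics of the relation "Hamming distance one". Their undecidable logics concern words of fixed length, whereas we have a binary alphabet and unbounded length. Medvedev's logic, which is based on the order of finite Boolean algebras, was recently shown undecidable by tiling arguments [AK26], [Paw26]. We do not use these results.

Coding the word problem of a group by loops in a finite complex is a known technique. Gafni and Koutsoupias [GK99] used it for distributed tasks. Gao et al. [GJKS18] and Chandgotia et al. [CGHO25] used it for homomorphisms from grids to graphs. Section 2.3 is a version of this technique, for which we claim no originality. The new part is to force the loops by postulates.

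### 1.5 Overview

Section 2 gives the definitions and the facts about graphs. Section 3 proves the main result. Sections 4 and 5 treat flat postulates, and Section 6 identities and single letters. We work with model sets until Section 7, which translates the results to logic.

## 2 Basic definitions and results

### 2.1 Algebraic definitions

**Definition 2.1.**

(1) A *cube* is a set $Q=2^I$ with $I$ finite. We call the elements of $I$ *variables* and those of $Q$ *points*, and put $\mathbf CA:=Q-A$.

(2) The *difference set* of two points is $d_s(x,y):=\{i:x(i)\neq y(i)\}$, and $d_c(x,y)$ is its cardinality. Difference sets are ordered by inclusion.

(3) Points with $d_c=1$ are *neighbours*. A *path* is a finite sequence of points in which consecutive ones are neighbours. $[x,y]:=\{z:d_s(x,z)\subseteq d_s(x,y)\}$ is the smallest subcube containing $x$ and $y$. $\partial A$ is the set of points outside $A$ with a neighbour in $A$.

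(4) For $d=d_s$ or $d=d_c$, the collective and the individual operator are
$$A\mid_d B:=\{y\in B:\exists x\in A\ \neg\exists x'\in A\ \exists y'\in B.\ d(x',y')<d(x,y)\},$$
$$A\uparrow_d B:=\{y\in B:\exists x\in A\ \neg\exists y'\in B.\ d(x,y')<d(x,y)\}.$$
We write $\mid_c$ (Dalal), $\mid_s$ (Satoh), $\uparrow_c$ (Forbus), $\uparrow_s$ (Winslett). Borgida's operator gives $A\cap B$ if this is not empty, and $A\uparrow_sB$ otherwise. These five are the *Hamming operators*.

**Fact 2.2.** Let $\circ$ be a Hamming operator.

(1) $A\circ\mathbf CA=\partial A$.

(2) $(A\times Z)\circ(B\times Z)=(A\circ B)\times Z$ for every cube $Z$.

(3) $A\circ B\neq\emptyset$ iff $A,B\neq\emptyset$. Moreover, $A\circ A=A\circ Q=A$.

(4) For the operators of Dalal, Satoh and Borgida, $A\cap B\neq\emptyset$ implies $A\circ B=A\cap B$.

**Proof.** (1) A pair of neighbours $x\in A$, $y\notin A$ cannot be improved, as $A$ and $\mathbf CA$ are disjoint. Conversely, the collective result is included in the individual one, so let $y\in A\uparrow_d\mathbf CA$ with witness $x$. Then all other points of $[x,y]$ are in $A$, and one of them is a neighbour of $y$.

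(2) A pair whose $Z$-parts differ is improved by changing the $Z$-part of its second point. Pairs whose $Z$-parts agree compare as they do in $Q$.

(3) and (4) are immediate. □

### 2.2 Basic logical definitions

**Definition 2.3.**

(1) *Terms* are built from schematic *letters* by $\top,\bot,\neg,\wedge,\vee,\circ$. A term without $\circ$ is *Boolean*. We abbreviate $\alpha\circ\neg\alpha$ by $\partial\alpha$.

(2) A *statement* has the form $\alpha\vdash\beta$ for terms $\alpha,\beta$. A *postulate* is a Boolean combination of statements.

(3) An *assignment* maps the letters to subsets of a cube. Given an operator, terms then denote sets, and $\vdash$ is read as inclusion. A postulate is a *law* of the operator iff it holds under all assignments in all cubes.

(4) A *Horn rule* says that finitely many statements together imply a statement. An *identity* is a single statement. A postulate has *no iteration* iff all arguments of $\circ$ are Boolean. It is *flat* iff all its statements have the form $\alpha\vdash\zeta$ or $\alpha\circ\beta\vdash\zeta$, with $\alpha,\beta,\zeta$ Boolean.

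The AGM postulates in the form of [KM91] are postulates in this sense. The Loop conditions of [LMS01] are flat postulates. We use the same symbol for a term and its value.

If a postulate fails for a Hamming operator, a search through the cubes will find a counterexample. So all sets of laws in the table are $\Pi^0_1$, and only hardness has to be shown.

**Remark 2.4.** Some authors put $\emptyset\circ B:=B$. By Fact 2.2 (3), our operator is obtained from theirs as $(\alpha\circ\beta)\wedge(\alpha\vee\neg(\alpha\circ\top))$. So the first three result columns of the table hold under that convention, too.

### 2.3 Walks in graphs

**Definition 2.5.**

(1) A *graph* is a finite set with a reflexive and symmetric relation $\approx$. A *walk* is a nonempty finite sequence in which consecutive entries are related.

(2) Two walks are *homotopic* iff they are connected by the following moves and their inverses:

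- (H1) replace consecutive entries $u,u$ by $u$;
- (H2) replace consecutive entries $u,v,w$ by $u,w$, provided $u\approx w$.

A closed walk is *null* iff it is homotopic to a walk with one entry.

(3) A graph is *square filling* iff, whenever $v_0\approx v_1\approx v_2\approx v_3\approx v_0$, some vertex is related to all four $v_i$.

(4) A map from a cube, or from a grid $\{0,\dots,n\}^2$, to a graph is *continuous* iff neighbours have related values. Neighbours in the grid differ by 1 in one coordinate and agree in the other.

**Fact 2.6.** A continuous map $\kappa$ from a cube to a square filling graph sends closed paths to null walks.

**Proof.** Describe a closed path by the sequence of variables it switches. Each variable occurs an even number of times. So we can empty the sequence by exchanging consecutive different variables and cancelling consecutive equal ones.

On the image, a cancellation is (H2) followed by (H1). An exchange replaces $x,y,z$ by $x,y',z$, where the four points form a square. Let $m$ be related to their four values. Inserting $m$ after $\kappa(x)$, and then deleting $\kappa(y)$, turns $\kappa(x),\kappa(y),\kappa(z)$ into $\kappa(x),m,\kappa(z)$. The same holds for $y'$. □

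**Example 2.7.** Consider the pentagon $\mathbb Z_5$, and write the differences of consecutive entries as $-1,0,1$. Along a closed walk of length at most 4, their sum is divisible by 5, so it is 0. The entries of such a walk therefore lie among three consecutive residues, and $\mathbb Z_5$ is square filling. It also follows that (H1) and (H2) preserve the sum of differences. Thus a closed walk of positive length whose differences are all $1$, or all $-1$, is not null.

We use two classical theorems.

- (Novikov, Boone; see [Rot95], Chapter 12.) For every Turing machine there are a finitely presented group $\Gamma$ and a computable sequence of words $w_e$ such that $w_e=1$ in $\Gamma$ iff the machine halts on input $e$.
- (See [Spa66], Chapter 3.) Every finitely presented group is the fundamental group of a finite connected simplicial complex. The fundamental group of such a complex is its edge-path group.

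Fix a universal machine, and let $H$ be its halting set.

**Fact 2.8.** There are a square filling graph $G$, a vertex $o$, and a computable sequence of closed walks $\gamma_e$ at $o$, each of length at least 3, such that:

(1) if $e\in H$, then $\gamma_e$ is null;

(2) if $e\notin H$, then no power $\gamma_e^m$, $m\geq1$, is null.

**Proof.** Take $\Gamma$ and $w_e$ as above, and a complex $K$ whose fundamental group is the free product $\Gamma*\langle\tau\rangle$, with $\tau$ of infinite order. Let $G$ consist of the nonempty simplices of $K$, related iff one includes the other. Pairwise related vertices are exactly those which span a simplex of the barycentric subdivision of $K$. So the closed walks at a vertex $o$, modulo homotopy, form the group $\Gamma*\langle\tau\rangle$.

Fix a walk for each generator, and let $\gamma_e$ spell $w_e\tau w_e^{-1}\tau^{-1}$, repeating $o$ if it is too short. If $w_e=1$, this element is trivial. Otherwise it is cyclically reduced of length 4 in the free product, and so has infinite order.

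Finally, let $v_0\approx v_1\approx v_2\approx v_3\approx v_0$. If $v_0\approx v_2$, then $v_0$ is related to all four, and if $v_1\approx v_3$, then $v_1$ is. Otherwise the inclusions alternate, say $v_0,v_2\subseteq v_1\cap v_3$. Then the simplex $v_1\cap v_3$ is related to all four. □

**Fact 2.9.** Let $\gamma=(g_0,\dots,g_k)$ be a null closed walk at $o$. Then there are $n\geq1$, a nondecreasing surjection $h:\{0,\dots,n\}\to\{0,\dots,k\}$, and a continuous $f:\{0,\dots,n\}^2\to G$, such that $f(0,j)=g_{h(j)}$, and $f$ has the value $o$ on the other three sides of the grid.

**Proof.** Take a sequence of moves from $\gamma$ to $(o)$, and let $n\geq1$ bound the lengths of all its walks. A *stretching* of such a walk is obtained by repeating entries until there are $n+1$ of them. Call two stretchings *close* iff their corresponding entries are related.

Any two stretchings of one walk, of length $l$ say, are linked by a sequence of close ones. Indeed, a stretching is given by a nondecreasing surjection $h$ onto $\{0,\dots,l\}$. Replacing $h(j)$ by $\min(h(j)+1,j,l)$ gives a close stretching, and repeating this leads to $j\mapsto\min(j,l)$.

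Suppose next that a move deletes the entry $v$ after $u$. In a stretching of the longer walk, replace the copies of that entry by $u$. The result is a close stretching of the shorter walk.

So a sequence of close walks, all beginning and ending in $o$, leads from a stretching of $\gamma$ to the constant walk. Let $f(i,j)$ be entry $j$ of walk $i$. Pad this rectangle to a square with the value $o$, increasing $n$ if necessary. □

## 3 The general case

### 3.1 The construction

Fix $e$, and write $\gamma:=\gamma_e=(g_0,\dots,g_k)$.

**The idea.** The premises describe the square of Fact 2.9 without mentioning its size. The letters $S_1,S_2,S_3,S_4$ stand for its left, top, right and bottom side. Each point has three labels: a vertex of $G$, a position in $\gamma$, and a height modulo 5. The height lets a path linger at one position of $\gamma$ as long as needed, but not forever.

**Construction 3.1.** Let $F:=G\times\{0,\dots,k\}\times\mathbb Z_5$. Two triples are related iff they are related in each coordinate, where $i\approx i'$ means $|i-i'|\leq1$ in the second one.

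Take letters $X_\ell$ for $\ell\in F$, and $S_1,\dots,S_4$. Put
$$U:=S_1\vee S_2,\quad V:=S_3\vee S_4,\quad a:=S_4\wedge S_1,\quad b:=S_2\wedge S_3,\quad N_\ell:=\bigvee_{\ell'\approx\ell}X_{\ell'}.$$
Write $[\kappa=v]$, $[\iota=i]$, $[\eta=r]$ for the disjunction of the $X_\ell$ whose first, second, or third coordinate has the indicated value. The *basic premises* are:

- (B1) $\top\vdash\bigvee_\ell X_\ell$, and $X_\ell\wedge X_{\ell'}\vdash\bot$ for $\ell\neq\ell'$.
- (B2) $\partial X_\ell\vdash N_\ell$ for all $\ell$.
- (B3) $U\wedge[\iota=i]\vdash[\kappa=g_i]$ for all $i$; $\ V\vdash[\kappa=o]$; $\ a\vdash[\iota=0]$; $\ b\vdash[\iota=k]$.

They are all flat. By (B1), an assignment defines a labelling $\lambda=(\kappa,\iota,\eta):Q\to F$. By Fact 2.2 (1), (B2) says that $\lambda$ is continuous.

**Definition 3.2.** Let the basic premises hold. A *step* from $x$ to $y$ is a path from $x$ to $y$ inside $N_{\lambda(x)}$. A *chain* is a finite sequence of points, each linked to the next by a step. It *lies in* a set iff these points do; the inner points of the steps need not.

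By continuity, every path is a chain. Steps longer than one edge are needed only in Section 4.1.

**Fact 3.3.** Let the basic premises hold.

(1) The $\kappa$-image and the $\eta$-image of a closed chain are null walks.

(2) The $\kappa$-image of a chain in $U$, from a point of $a$ to a point of $b$, is homotopic to $\gamma$. The $\kappa$-image of a chain in $V$ is constantly $o$.

**Proof.** (1) All labels on a step from $x$ to $y$ are related to $\lambda(x)$. So (H2) deletes the inner ones, from left to right. The images of the chain are thus homotopic to those of a closed path, and Fact 2.6 applies.

(2) By (B3), the $\iota$-image is a walk from $0$ to $k$, and $\kappa=g_\iota$ along the chain. Deleting repetitions and immediate returns turns this walk into $0,1,\dots,k$. On the $\kappa$-image these deletions are homotopies. The claim about $V$ is part of (B3). □

**Lemma 3.4.** Let the basic premises hold, let $a\neq\emptyset$, and suppose:

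(1) from each $x\in U-b$ there is a step to some $y\in U$ with $\eta(y)=\eta(x)+1$;

(2) from each $x\in V-a$ there is a step to some $y\in V$ with $\eta(y)=\eta(x)-1$.

Then $e\in H$.

**Proof.** Start at a point of $a\subseteq U$ and follow (1). If we never reach $b$, some point recurs. This gives a closed chain whose $\eta$-differences are all $1$, contradicting Fact 3.3 (1) and Example 2.7. So we reach $b\subseteq V$. From there, (2) leads to a point of $a$, by the same argument.

Thus, by Fact 3.3 (2), each point of $a$ is linked to a point of $a$ by a chain whose $\kappa$-image is homotopic to $\gamma$. As $a$ is finite, repetition gives a closed chain whose $\kappa$-image is homotopic to $\gamma^m$, for some $m\geq1$. By Fact 3.3 (1), $\gamma^m$ is null. So $e\in H$ by Fact 2.8. □

**Construction 3.5 (the standard assignment).** Let $e\in H$, and take $n,h,f$ from Fact 2.9. Let $Q:=2^n\times2^n$, and write $|x|$ for the number of ones in $x$. Put
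$$\lambda(x,y):=\big(f(|x|,|y|),\ h(|y|),\ (|x|+|y|)\bmod5\big),\qquad X_\ell:=\lambda^{-1}(\ell).$$
Define $S_1$ by $|x|=0$, $S_2$ by $|y|=n$, $S_3$ by $|x|=n$, and $S_4$ by $|y|=0$.

**Fact 3.6.** The standard assignment satisfies the basic premises, and $a$ and $b$ are single points. Conditions (1) and (2) of Lemma 3.4 hold, with steps to neighbours.

**Proof.** The map $(x,y)\mapsto(|x|,|y|)$ sends neighbours to neighbours, so $\lambda$ is continuous. (B3) follows from the values of $f$ on the four sides, with $h(0)=0$, $h(n)=k$ and $g_k=o$.

At a point of $U-b$, increase $|y|$ if $|y|<n$, and increase $|x|$ otherwise. At a point of $V-a$, decrease $|y|$ if $|y|>0$, and decrease $|x|$ otherwise. □

### 3.2 The result

**Proposition 3.7.** For each Hamming operator, the set of Horn rules without iteration which are laws is $\Pi^0_1$-complete. Hardness holds for every operator on cubes which satisfies $A\circ\mathbf CA=\partial A$.

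**Proof.** Let the rule $R_e$ have the conclusion $a\vdash\bot$. Its premises are the basic ones and, for all $\ell=(v,i,r)\in F$:

- (C1) $U\wedge\neg b\wedge X_\ell\vdash\partial(U\wedge[\eta=r+1])$,
- (C2) $V\wedge\neg a\wedge X_\ell\vdash\partial(V\wedge[\eta=r-1])$.

These say that (1) and (2) of Lemma 3.4 hold with steps to neighbours. If $e\in H$, the standard assignment refutes $R_e$, by Fact 3.6. If some assignment refutes $R_e$, then $e\in H$, by Lemma 3.4. So $R_e$ is a law iff $e\notin H$, and $R_e$ is computable from $e$. □

### 3.3 Weighted distances

Give each variable a positive weight, and let the distance of two points be the total weight of their difference set. Call the resulting collective operator a *weighted Dalal operator*.

**Proposition 3.8.** The set of Horn rules which hold for all weighted Dalal operators is $\Pi^0_1$-hard.

**Proof.** The term $\partial\alpha$ now denotes the endpoints of the lightest edges leaving $\alpha$. Take a new letter $E$. In $R_e$, replace each $\partial\alpha$ by
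$$\partial'\alpha:=\neg\alpha\wedge\big(\partial(\alpha\wedge E)\vee\partial(\alpha\wedge\neg E)\big).$$
Add the premise $\top\vdash\partial E\vee\partial\neg E$. For each $\alpha$ concerned, add also $\partial(\alpha\wedge E)\vdash\neg E$ and $\partial(\alpha\wedge\neg E)\vdash E$.

If $e\in H$, take equal weights and the standard assignment, and let $E$ be the set of points with an even number of ones. This refutes the new rule.

Conversely, let the new rule fail for some weights. By the first added premise, every point lies on a lightest edge between $E$ and $\neg E$. Let $\omega$ be the weight of these edges. Suppose $Y$ is one of the sets $\alpha\wedge E$, $\alpha\wedge\neg E$, and is not empty. The lightest edges leaving $Y$ have weight at most $\omega$. By the other added premises they join $E$ and $\neg E$, so their weight is exactly $\omega$.

Hence $\partial'\alpha$ is the set of endpoints of all edges of weight at most $\omega$ which leave $\alpha$. Restrict the assignment to the subcube through a point of $a$ spanned by the variables of weight at most $\omega$. There $\partial'$ is the ordinary boundary, so $R_e$ fails for Dalal's operator, and $e\in H$. □

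## 4 Flat postulates: the individual variant

(C1) and (C2) are not flat, as the operator stands to the right of $\vdash$. For the individual operators we can avoid this. The counting case uses balls, and the set case uses subcubes.

### 4.1 The counting case

**Proposition 4.1.** The set of flat Horn rules which are laws of Forbus's operator is $\Pi^0_1$-complete.

**Proof.** Take the conclusion $a\circ b\vdash\bot$, the basic premises and, for all $\ell=(v,i,r)$:

- (F1) $(U\wedge\neg b\wedge X_\ell)\circ\big((U\wedge[\eta=r+1])\vee\neg N_\ell\big)\vdash N_\ell$,
- (F2) $(V\wedge\neg a\wedge X_\ell)\circ\big((V\wedge[\eta=r-1])\vee\neg N_\ell\big)\vdash N_\ell$.

Let $e\in H$, and take the standard assignment. A point in the left argument of (F1) or (F2) is not in the right argument, but has a neighbour there. So its closest points in the right argument are neighbours, and these are in $N_\ell$. Thus the premises hold, and the conclusion fails.

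Conversely, let the rule fail. Then $a,b\neq\emptyset$, so $\iota$ takes the values $0$ and $k$. As $k\geq3$, no $N_\ell$ is the whole cube. Let $x\in U-b$ and $\ell:=\lambda(x)$. The right argument of (F1) is not empty, so it has a point $y$ closest to $x$. By (F1), $y\in N_\ell$, so $y\in U$ and $\eta(y)=\eta(x)+1$. All points closer to $x$ than $y$ are in $N_\ell$. So a shortest path from $x$ to $y$ is a step.

This is condition (1) of Lemma 3.4. Condition (2) follows from (F2) in the same way, and $e\in H$. □

### 4.2 The set case

Here $\circ$ is Winslett's or Borgida's operator.

**Definition 4.2.** For Boolean terms, $Bet(\alpha,\zeta,\beta)$ is the pair of statements
$$\alpha\wedge\beta\vdash\zeta,\qquad(\alpha\wedge\neg\beta\wedge\neg\zeta)\circ(\beta\vee\zeta)\vdash\zeta .$$

**Fact 4.3.** $Bet(\alpha,\zeta,\beta)$ holds iff $[x,y]$ meets $\zeta$ for all $x\in\alpha$ and $y\in\beta$.

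**Proof.** The two arguments of $\circ$ are disjoint, so both operators act as $\uparrow_s$.

"$\Rightarrow$": If $x\in\beta\vee\zeta$, then $x\in\zeta$ by the first statement. Otherwise choose $z\in(\beta\vee\zeta)\cap[x,y]$ with minimal $d_s(x,z)$. It is minimal in all of $\beta\vee\zeta$, so $z\in\zeta$ by the second statement.

"$\Leftarrow$": Taking $x=y$ gives the first statement. Let $y$ be in the left side of the second, with witness $x$. If $y\notin\zeta$, then $y\in\beta$, and a point of $\zeta\cap[x,y]$ is closer to $x$, a contradiction. □

**Proposition 4.4.** The set of flat Horn rules which are laws of Winslett's operator is $\Pi^0_1$-complete. The same holds for Borgida's operator.

**Proof.** Let the rule $W_e$ have the conclusion $a\circ b\vdash\bot$. Its premises are the basic ones and:

- (W1) $Bet(a,\,S_1\wedge S_2,\,b)$ and $Bet(a,\,S_3\wedge S_4,\,b)$,
- (W2) $Bet(S,\,S\wedge S',\,S')$,
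- (W3) $Bet(S\wedge S',\,S'\wedge\neg S,\,\neg S)$.

In (W2) and (W3), $(S,S')$ ranges over $(S_1,S_4)$, $(S_4,S_1)$, $(S_2,S_3)$, $(S_3,S_2)$. Thus $S\wedge S'$ is $a$ or $b$.

Let $e\in H$, and take the standard assignment. (W1) holds, as $a$ and $b$ are opposite corners of the cube. Consider $(S_1,S_4)$. The point $(0,0)$ lies between $(0,y)$ and $(x,0)$, which gives (W2). For $x\neq0$, the point $(x,0)$ lies between $(0,0)$ and $(x,y)$, which gives (W3). The other three pairs are symmetrical. So $W_e$ fails.

Conversely, let $W_e$ fail. Choose $x\in a$ and $y\in b$ with minimal $d_c(x,y)$. Then $x$ is the only point of $a$ in $[x,y]$, and $y$ is the only point of $b$ there.

*Claim.* Let $(S,S')$ be one of the four pairs, $p$ the point of $S\wedge S'$ in $[x,y]$, and $z\in S\cap[x,y]$. Then $[p,z]\subseteq S$.

Suppose $z'\in[p,z]-S$. By (W3), $[p,z']$ contains some $z''\in S'-S$. By (W2), $[z,z'']$ contains a point of $S\wedge S'$, which must be $p$. So $d_s(p,z)$ and $d_s(p,z'')$ are disjoint. But $d_s(p,z'')\subseteq d_s(p,z)$. Hence $z''=p\in S$, a contradiction. This proves the claim.

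By (W1), $[x,y]$ contains points $z_1\in S_1\wedge S_2$ and $z_2\in S_3\wedge S_4$. Join $x,z_1,y,z_2,x$ by shortest paths. By the claim, these lie in $S_1,S_2,S_3,S_4$ respectively. By Fact 3.3, the $\kappa$-image of this closed path is both null and homotopic to $\gamma$. So $e\in H$. □

## 5 Flat postulates: the collective variant

The collective operators are different. Their flat statements see only minimal distances between whole sets, and these can be realized independently in distant parts of a cube.

### 5.1 Definitions and basic facts

Fix a flat postulate, and let $\Sigma$ be the set of its statements. As $\alpha\circ\alpha=\alpha$, we may assume they all have the form $\alpha\circ\beta\vdash\zeta$. Let $C$ be the finite set of truth value assignments to its letters; we call them *colours*. An assignment is then a colouring $c:Q\to C$, and a Boolean term is a subset of $C$.

Call $\Sigma^+\subseteq\Sigma$ *realizable* iff it is the set of true statements under some colouring of some cube. To decide whether the postulate is a law, it suffices to determine the realizable sets.

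**Definition 5.1.**

(1) A *table* is a symmetric function $t:C\times C\to\mathbb N\cup\{\infty\}$. For $\alpha,\beta\subseteq C$, let $t(\alpha,\beta)$ be its minimum on $\alpha\times\beta$, with $\min\emptyset=\infty$.

(2) $t$ *violates* $\alpha\circ\beta\vdash\zeta$ iff $t(\alpha,\beta)=t(\alpha,\beta\wedge\neg\zeta)<\infty$. Otherwise it *satisfies* the statement.

(3) A *witness* for a finite value $l=t(u,v)$ is a word $w_0\dots w_l$ of colours with $w_0=u$, $w_l=v$, and $t(w_i,w_j)\leq|i-j|$ for all $i,j$.

(4) The *support* of $t$ is $\{u:t(u,u)=0\}$. The table is *regular* iff its support is not empty and all its finite values have witnesses. It is *connected* iff it is finite on all pairs from its support.

(5) Given a colouring of $2^I$, a set $D\subseteq I$ *joins* $u$ and $v$ iff it includes the difference set of two points with these colours. Let $t_D(u,v)$ be the least size of such a difference set, and $\infty$ if there is none.

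In a regular table, all colours of a witness belong to the support, and $t(u,v)=0$ implies $u=v$.

**Fact 5.2.** Fix a colouring of $2^I$.

(1) All $t_D$ are regular, have the same support, and satisfy $t_D\geq t_I$. The table $t_I$ is connected.

(2) A statement holds for $\mid_c$ iff $t_I$ satisfies it.

(3) A statement holds for $\mid_s$ iff all $t_D$ satisfy it.

**Proof.** (1) Take two points which attain $t_D(u,v)$. The colours along a shortest path between them form a witness. The rest, and (2), are immediate.

(3) If the statement fails, some pair in $\alpha\times(\beta\wedge\neg\zeta)$ has a difference set $D$ which is minimal for $\alpha\times\beta$. Then $t_D(\alpha,\beta)=|D|=t_D(\alpha,\beta\wedge\neg\zeta)$. Conversely, if $t_D$ violates the statement, a pair attaining $t_D(\alpha,\beta\wedge\neg\zeta)$ has a difference set which is minimal for $\alpha\times\beta$. □

**Fact 5.3.** Once the positions of the value $\infty$ are fixed, regularity is effectively expressible in Presburger arithmetic.

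**Proof.** Suppose a colour $u$ occurs twice in a witness. Overwrite all entries between these two by $u$. An entry outside this stretch is at least as far from the new occurrences as from one of the two old ones. So we still have a witness.

Hence we may assume that each colour forms at most one block. There are finitely many possible orders of the blocks. For each order, the conditions on a witness are linear in the block lengths and the values of $t$. □

### 5.2 The construction

**Lemma 5.4.** Let $t_0,\dots,t_q$ be regular tables with the same support, and let $t_0$ be connected. Let $M$ exceed all their finite values. Then there are disjoint sets $I_0,\dots,I_q$, each with at least $M$ elements, and a colouring of the cube over their union, such that for all $D,u,v$:
$$D\text{ joins }u\text{ and }v\quad\Longleftrightarrow\quad t_j(u,v)\leq m_j(D)\text{ for some }j.\tag{$*$}$$
Here $m_j(D):=|D\cap(I_0\cup I_j)|$.

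**Proof.** Choose a list of words $w^1,\dots,w^R$ with indices $j_1,\dots,j_R$, such that:

- each $w^\rho$ is a witness for a value of $t_{j_\rho}$;
- each finite value of each $t_j$ has a witness in the list with index $j$;
- each word ends with the colour with which the next one begins.

The last condition can be met by inserting witnesses for $t_0$, which is connected. Extend each word to all integer positions by repeating its first and its last colour. The inequalities of Definition 5.1 (3) remain true.

Let $|I_0|=(4R+2)M$, and $|I_j|=M$ for $j\geq1$. Let $n_j(x)$ be the number of ones of $x$ in $I_0\cup I_j$, so $n_0\leq n_j\leq n_0+M$. Put $p_\rho:=(4\rho-1)M$, and define
$$c(x):=\text{the entry of }w^\rho\text{ at position }n_{j_\rho}(x)-p_\rho,\qquad\text{whenever }|n_0(x)-p_\rho|\leq3M .$$
These ranges cover all values of $n_0$. Only consecutive ranges overlap, namely for $4\rho M\leq n_0\leq(4\rho+2)M$. There the position in $w^\rho$ is at least $M$, and the position in $w^{\rho+1}$ is at most $0$. Both give the same colour, so $c$ is well defined.

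"$\Leftarrow$": Let $w^\rho$ be a witness for $l:=t_j(u,v)$, with $j_\rho=j$. Choose $D'\subseteq D\cap(I_0\cup I_j)$ of size $l$. Let $x$ have exactly $p_\rho$ ones, all in $I_0-D'$, and let $y$ result from switching $D'$. Then $c(x)=u$ and $c(y)=v$.

"$\Rightarrow$": Let $c(x)=u$, $c(y)=v$, and $d_s(x,y)\subseteq D$. If $|n_0(x)-n_0(y)|\geq M$, then $t_0(u,v)<M\leq m_0(D)$. Otherwise $n_0(x)$ and $n_0(y)$ lie in the range of one $\rho$. For $j=j_\rho$ we then have $t_j(u,v)\leq|n_j(x)-n_j(y)|\leq m_j(D)$. □

### 5.3 The representation result

**Proposition 5.5.** Let $\Sigma^+\subseteq\Sigma$, and $\Sigma-\Sigma^+=\{\sigma_1,\dots,\sigma_q\}$.

(1) $\Sigma^+$ is realizable for Dalal's operator iff some connected regular table satisfies exactly the statements in $\Sigma^+$.

(2) $\Sigma^+$ is realizable for Satoh's operator iff there are regular tables $t_0,\dots,t_q$ with the same support, such that $t_0$ is connected, all of them satisfy $\Sigma^+$, and $t_j$ violates $\sigma_j$ for $j\geq1$.

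(3) The flat laws of both operators are decidable.

**Proof.** In (1) and (2), "$\Rightarrow$" follows from Fact 5.2.

(1) "$\Leftarrow$": Apply Lemma 5.4 to the given table alone. By $(*)$, $t_I$ equals this table. Now use Fact 5.2 (2).

(2) "$\Leftarrow$": Take the colouring of Lemma 5.4.

Suppose a statement $\alpha\circ\beta\vdash\zeta$ of $\Sigma^+$ fails. Then some pair in $\alpha\times(\beta\wedge\neg\zeta)$ has a difference set $D$ which is minimal for $\alpha\times\beta$. By $(*)$, $t_j(\alpha,\beta\wedge\neg\zeta)\leq m_j(D)$ for some $j$. As $t_j$ satisfies the statement, $t_j(\alpha,\beta)<m_j(D)$. So we can remove an element of $I_0\cup I_j$ from $D$, and by $(*)$ the rest still joins a colour of $\alpha$ and a colour of $\beta$. This contradicts minimality.

Now let $\sigma_j$ be $\alpha\circ\beta\vdash\zeta$, and let $l:=t_j(\alpha,\beta)=t_j(\alpha,\beta\wedge\neg\zeta)$. Choose $D\subseteq I_j$ of size $l$. By $(*)$, it includes the difference set of a pair in $\alpha\times(\beta\wedge\neg\zeta)$. We show that this pair is minimal, so that $\sigma_j$ fails.

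Otherwise a proper subset $D'$ of $D$ joins a colour of $\alpha$ and a colour of $\beta$. So $t_i(\alpha,\beta)\leq m_i(D')$ for some $i$. We cannot have $i=j$, as $m_j(D')<l$. For $i\neq j$ we have $m_i(D')=0$, so $\alpha\wedge\beta$ meets the common support. But then $l=0$, and $D$ has no proper subset.

(3) There are finitely many choices for the positions of $\infty$. For each, the conditions in (1) and (2) are sentences of Presburger arithmetic, by Fact 5.3. This theory is decidable [Pre29]. □

## 6 Identities, and a single letter

**Proposition 6.1.** For the operators of Dalal, Satoh, Borgida and Winslett, the set of identities which are laws is $\Pi^0_1$-complete.

**Proof.** For a rule with premises $\alpha_j\vdash\beta_j$, put $\nu:=\bigvee_j(\alpha_j\wedge\neg\beta_j)$. The premises hold iff $\nu$ is empty.

Case 1: Dalal, Satoh, Borgida. Form $\nu$ from $R_e$, and consider
$$(\nu\vee a)\circ(\nu\vee\neg a)\vdash\nu\vee a .$$
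If $\nu\neq\emptyset$, the left side is $\nu$ by Fact 2.2 (4), and the identity holds. If $\nu=\emptyset$, it says that $\partial a=\emptyset$. So an assignment which refutes the identity refutes $R_e$, and then $e\in H$. If $e\in H$, the standard assignment refutes it.

Case 2: Winslett. Form $\nu$ from $W_e$, and consider
$$a\circ(b\vee\nu)\vdash\nu .$$
If $e\in H$, the standard assignment refutes this. Conversely, if it fails, there are $x\in a$ and $y\in b$ with $[x,y]\cap\nu=\emptyset$. Restrict the assignment to the cube $[x,y]$. For Boolean $\alpha,\beta$, the value of $\alpha\uparrow_s\beta$ in this subcube is included in its value in the whole cube. Indeed, any point which improves on a pair from the subcube lies between the two, and so in the subcube. As the premises of $W_e$ are flat, they hold in the subcube. Its conclusion fails there, so $e\in H$. □

Reductions to one letter are familiar from modal logic. In cubes, the boundary gives a short one.

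**Lemma 6.2.** For each $m\geq1$ we can compute terms $\tau_1,\dots,\tau_m$ in one letter $X$ with the following property. For all $A_1,\dots,A_m\subseteq Q$, there are a cube $Z$ and a value of $X$ in $Q\times Z$ such that each $\tau_j$ denotes $A_j\times Z$.

**Proof.** Let $Z$ have $2m+1$ variables, and put $L_i:=Q\times\{z:|z|=i\}$. Give $X$ the value
$$L_0\cup L_1\cup\bigcup_{j=1}^m\big((A_j\times Z)\cap L_{2j+1}\big).$$
The points of $L_0$ have all their neighbours in $X$. Every other point of $X$ has a neighbour in one of $L_2,L_4,\dots,L_{2m}$, and so outside $X$. Thus $\theta_0:=X\wedge\neg\partial\neg X$ denotes $L_0$, and $\theta_{i+1}:=\partial(\theta_0\vee\dots\vee\theta_i)$ denotes $L_{i+1}$.

The term $X\wedge\theta_{2j+1}$ denotes $(A_j\times Z)\cap L_{2j+1}$. If $\alpha$ denotes $(A_j\times Z)\cap L_i$, and $L_{i'}$ is an adjacent level, then $\theta_{i'}\wedge\partial\alpha$ denotes $(A_j\times Z)\cap L_{i'}$. So we obtain such a term for every level. Let $\tau_j$ be their disjunction. □

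**Corollary 6.3.** For each Hamming operator, the Horn rules in one letter which are laws form a $\Pi^0_1$-complete set. Proposition 6.1 holds for identities in one letter.

**Proof.** Substitute $\tau_1,\dots,\tau_m$ for the letters of a postulate. A law remains a law. A counterexample in $Q$ gives one in $Q\times Z$, by Lemma 6.2 and Fact 2.2 (2). □

## 7 Translation to logic

Let $\mathcal L$ be a language with infinitely many variables. For formulas, $\phi\circ\psi$ is computed in the cube of any finite set of variables containing those of $\phi$ and $\psi$. By Fact 2.2 (2), the choice does not matter. Every subset of such a cube is defined by a formula. So the laws of Definition 2.3 are exactly the postulates which hold for all formulas of $\mathcal L$, and the table applies to them.

In [LMS01] and [GS08], letters range over theories. Theories have conjunction and disjunction, but no negation.

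**Corollary 7.1.** Extend a Hamming operator to the theories of $\mathcal L$, in any way which respects logical equivalence. Then the set of valid Horn rules without negation is $\Pi^0_1$-hard.

**Proof.** In $R_e$, negation occurs only in Boolean terms, so we may push it down to the letters. Replace each $\neg X$ by a new letter $X'$, and add the premises $X\wedge X'\vdash\bot$ and $\top\vdash X\vee X'$. By compactness, two theories which satisfy these premises are equivalent to a formula and its negation. So the new rule is valid iff $R_e$ is a law. □

The individual operators also interpret counterfactual conditionals: $\beta>\zeta$ holds at $x$ iff $\{x\}\uparrow_d\beta\subseteq\zeta$. Call a conditional formula *valid* iff it holds at all points of all cubes, under all assignments.

**Corollary 7.2.** For both Hamming distances, the set of valid conditional formulas is $\Pi^0_1$-complete. Nesting depth 2 suffices.

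**Proof.** The formula $\Box\phi:=\neg\phi>\bot$ holds at a point iff $\phi$ holds everywhere. So $\Box(\alpha\to\zeta)$ expresses $\alpha\vdash\zeta$, and $\Box(\alpha\to(\beta>\zeta))$ expresses $\alpha\circ\beta\vdash\zeta$. Apply Propositions 4.1 and 4.4. The upper bound again follows by searching the cubes. □

## 8 Conclusion

The laws of the five classical operators cannot be listed effectively. For the update operators and for Borgida's revision this shows already in flat conditionals. For Dalal's and Satoh's revision the flat laws are decidable, and undecidability appears once a revision may stand to the right of $\vdash$.

We have not settled whether the identities of Forbus's operator are decidable. Nor do we treat letters which range over arbitrary, undefinable model sets of an infinite language, since Lemma 3.4 uses finiteness of the cube.

## References

[AGM85] C. Alchourrón, P. Gärdenfors, D. Makinson, On the logic of theory change: partial meet contraction and revision functions, *J. Symbolic Logic* 50 (1985).

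[AHLL23] C. Aguilera-Ventura, A. Herzig, X. Liu, E. Lorini, Counterfactual reasoning via grounded distance, *KR 2023*.

[AK26] R. N. Almeida, S. B. Knudstorp, Medvedev logic is undecidable, arXiv:2609.13359.

[Ben06] J. Ben-Naim, Lack of finite characterizations for the distance-based revision, arXiv:cs/0606082.

[Bor85] A. Borgida, Language features for flexible handling of exceptions in information systems, *ACM Trans. Database Systems* 10 (1985).

[CGHO25] N. Chandgotia, S. Gangloff, B. Hellouin de Menibus, P. Oprocha, Undecidability of the block gluing classes of homshifts, arXiv:2507.21342.

[Dal88] M. Dalal, Investigations into a theory of knowledge base revision, *AAAI 1988*.

[For89] K. Forbus, Introducing actions into qualitative simulation, *IJCAI 1989*.

[GJKS18] S. Gao, S. Jackson, E. Krohne, B. Seward, Continuous combinatorics of abelian group actions, arXiv:1803.03872.

[GK99] E. Gafni, E. Koutsoupias, Three-processor tasks are undecidable, *SIAM J. Computing* 28 (1999).

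[GS08] D. Gabbay, K. Schlechta, *Logical tools for handling change in agent-based systems*, arXiv, November 2008.

[HR99] A. Herzig, O. Rifi, Propositional belief base update and minimal change, *Artificial Intelligence* 115 (1999).

[KM91] H. Katsuno, A. Mendelzon, Propositional knowledge base revision and minimal change, *Artificial Intelligence* 52 (1991).

[KSS12] A. Kudinov, I. Shapirovsky, V. Shehtman, On modal logics of Hamming spaces, *Advances in Modal Logic* 9 (2012).

[LMS01] D. Lehmann, M. Magidor, K. Schlechta, Distance semantics for belief revision, *J. Symbolic Logic* 66 (2001).

[Paw26] P. Pawlowski, Medvedev logic is not decidable. It is $\Pi^0_1$-complete. Who would have guessed?, arXiv:2609.11576.

[Pre29] M. Presburger, Über die Vollständigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt, *C. R. du I Congrès des Mathématiciens des Pays Slaves*, Warsaw, 1929.

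[PW18] P. Peppas, M.-A. Williams, Parametrised difference revision, *KR 2018*.

[Rot95] J. Rotman, *An Introduction to the Theory of Groups*, 4th ed., Springer, 1995.

[Sat88] K. Satoh, Nonmonotonic reasoning by minimal belief revision, *FGCS 1988*.

[Sch04] K. Schlechta, *Coherent Systems*, Elsevier, 2004.

[Spa66] E. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.

[TY14] G. Turán, J. Yaggie, Non-characterizability of belief revision: an application of finite model theory, arXiv:1403.6512.

[Win88] M. Winslett, Reasoning about action using a possible models approach, *AAAI 1988*.
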